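\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Self-contracted curves in normed spaces]{Length of self-contracted curves in normed spaces:\\ the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daniilidis, David, Durand-Cartagena and Lemenant bounded the length of a self-contracted curve in Euclidean $n$-space by a constant times its diameter. We determine how this constant grows when the Euclidean norm is replaced by a piecewise smooth norm. Under mild quantitative assumptions on the pieces, it is at most $\exp(Cn^{3/2}\log^Cn)$. The exponent $3/2$ is optimal: in a norm made of only two smooth pieces, the length can be $\exp(cn^{3/2})$ times the diameter. For smooth and uniformly convex norms, such as those of $\ell_p^n$, the exponent drops to $1$. These upper bounds come from one estimate, valid for every norm, with a term that measures the corners of the unit ball.
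\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and state-of-the-art}

Let $X$ be a normed space and $I$ an interval. Following \cite{DLS}, a map $\gamma:I\to X$ is a \emph{self-contracted curve} if
\[
\|\gamma(t_3)-\gamma(t_2)\|\le\|\gamma(t_3)-\gamma(t_1)\|\qquad\text{whenever }t_1\le t_2\le t_3 .
\]
No continuity is assumed, and the length $\ell(\gamma)$ is the total variation of $\gamma$. In Euclidean space this class contains the gradient orbits of quasiconvex functions and the proximal sequences of convex functions.

The main theorem of Daniilidis, David, Durand-Cartagena and Lemenant \cite{DDDL} says that in Euclidean $\R^n$ the length is at most a constant $C_n$ times the mean width of the convex hull of the curve. In particular
\begin{equation}\label{eq:basic}
\ell(\gamma)\le C_n\diam\gamma(I).
\end{equation}
Their proof gives $C_n=\exp(O(n^2))$. It builds on work of Manselli and Pucci \cite{MP}, whose constant for regular curves is $n^{O(n)}$; see also \cite{GBR}. Exponential upper and lower bounds in the Euclidean case have, to the author's recollection, been announced by Bubeck and collaborators. They are not used here.

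Self-contractedness is not preserved by passing to an equivalent norm, so \eqref{eq:basic} says nothing about other norms. Lemenant \cite{Le} treated smooth, strictly convex norms in the plane. Stepanov and Teplitskaya \cite{ST} then proved \eqref{eq:basic} in every finite-dimensional normed space, with a constant that depends on the norm and is not made explicit. Their theorem is the closest predecessor of this work. Extensions to metric spaces are given in \cite{Z,LOZ}. A different quantity, the number of points of a self-approaching sequence in $\ell_p^n$, is studied in \cite{CDMMS}.

\subsection{Contributions of this work}

We ask how the constant in \eqref{eq:basic} grows with the dimension in a normed space. Let $N$ be the number of essentially different norming functionals that can occur within distance $\delta$ of a unit vector (Definition~\ref{def:corner}). A smooth norm has $N=1$ for small $\delta$. The main result is Theorem~\ref{thm:main}.

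\begin{itemize}
\item In every normed space of dimension $n$, self-contracted curves satisfy
\[
\ell(\gamma)\le\exp\Big(C(\log n)^C\log(1/\delta)\,\big(n^{3/2}+n\log N\big)\Big)\diam\gamma(I).
\]
For uniformly convex norms, $n^{3/2}$ can be replaced by $n$.
\end{itemize}

The term $n^{3/2}$ is necessary (Theorem~\ref{thm:lower}).

\begin{itemize}
\item Some norm on $\R^n$, which is the maximum of two smooth functions, admits a self-contracted curve with $\ell(\gamma)\ge\exp(cn^{3/2})\diam\gamma(I)$.
\end{itemize}

Thus the Euclidean bound $n^{O(n)}$ fails badly for other norms. Together, the two theorems give the following (Corollary~\ref{cor:sharp}).

\begin{itemize}
\item Among norms with at most $e^{\sqrt n}$ quantitatively smooth pieces, the optimal constant in \eqref{eq:basic} is $\exp(n^{3/2+o(1)})$.
\end{itemize}

We do not determine the optimal constant over \emph{all} norms. With no restriction on the corners, our estimate gives only $\exp(n^{2+o(1)})$. We also make no improvement on $n^{O(n)}$ for the Euclidean norm itself.

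The upper bound rests on the following observation. Each later point $y$ of the curve gives a nonincreasing function $x\mapsto\|y-x\|$. Along most of a very long curve, the gradient of this function must therefore almost annihilate the direction of motion. Only about $n$ such constraints can be independent. The core of the proof shows that each new constraint can be acquired while keeping a fraction $\exp(-\sqrt n\log^Cn)$ of the length, where a packing argument would keep only an exponentially small fraction in $n$.

The splitting into horizontal and vertical parts comes from \cite{DLS,ST}, and sorting points by their approximate normals comes from \cite{ST}. The square root was suggested by Lovett's theorem on low-rank matrices \cite{Lo} and the rank reduction of Nisan and Wigderson \cite{NW}. Trading entropy against a log-determinant is in the spirit of Eldan \cite{El}. Lemma~\ref{lem:free} is the determinant argument familiar from online learning \cite{APS}. None of the results of these papers is needed in the proofs.

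\section{Notation and preliminaries}

Throughout, $X$ is a real normed space of dimension at most $n$, and $n\ge n_0$ for a large absolute constant $n_0$. The letters $C,c$ denote positive absolute constants, and
\[
A\lesssim B\quad\text{means}\quad A\le C(\log n)^CB .
\]
By John's theorem, $X$ has a Euclidean norm with $|x|\le\|x\|\le\sqrt n\,|x|$. The dual norms satisfy $\|f\|\le|f|\le\sqrt n\,\|f\|$. For a function $f$ on a finite set $S$ we write $\osc_Sf=\max_Sf-\min_Sf$. By separation, $v\in\conv(S-S)$ if and only if $|f(v)|\le\osc_Sf$ for all $f\in X^*$. Relative entropy is denoted by $D(\cdot\|\cdot)$.

We fix the parameters
\[
T=\lceil\log_2n\rceil+1,\qquad \kappa_j=n^{-4(T+1-j)}\ \ (0\le j\le T),\qquad \eps=\frac{\kappa_0}{n^3},\qquad\omega=\frac1{5T}.
\]
Thus $\kappa_j=n^4\kappa_{j-1}$, $\kappa_T=n^{-4}$ and $\log(1/\eps)\le C\log^2n$.

A \emph{norming map} is a map $J:X\setminus\{0\}\to X^*$ with $\|J(v)\|=1$, $J(v)(v)=\|v\|$ and $J(sv)=J(v)$ for $s>0$.

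\begin{definition}[Corner number]\label{def:corner}
For $0<\delta\le1/2$, let $N_X(\delta)$ be the least $N$ for which some norming map $J$ has the following property. For every unit vector $v$, the set $\{J(w):\|w-v\|\le\delta\}$ can be covered by $N$ sets of diameter at most $\eps$.
\end{definition}

We fix such a map $J$ and write $f_{xy}=J(y-x)$. The definition of a norming map gives
\begin{equation}\label{eq:sub}
f_{xy}(y'-y)\le\|y'-x\|-\|y-x\|,\qquad f_{xy}(x-x')\le\|y-x'\|-\|y-x\| .
\end{equation}
We say that $X$ satisfies (UC) if $\|v+w\|\le2-n^{-3}$ whenever $\|v\|,\|w\|\le1$ and $\|v-w\|\ge1/8$.

\subsection{Chains}

A \emph{chain} is a finite, totally ordered subset of $X$ in which $x\preceq x'\preceq y$ implies $\|y-x'\|\le\|y-x\|$. Subsets of chains are chains. A finite sample of a self-contracted curve is a chain once repetitions, which are consecutive, are removed. Conversely, a chain is the image of a piecewise constant self-contracted curve.

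The \emph{length measure} of a chain is $\mu(x)=\|x^+-x\|$, where $x^+$ is the successor of $x$; the last point has mass $0$. Since $\|y-x^+\|\le\|y-x\|$, we have
\begin{equation}\label{eq:atom}
\mu(x)\le2\|y-x\|\qquad\text{whenever }x\prec y .
\end{equation}

\begin{lemma}[Horizontal shell]\label{lem:shell}
Let $Q$ be a chain, $\mu$ a measure on $Q$ satisfying \eqref{eq:atom}, and $h$ a nonincreasing function on $Q$. Let $\sigma>0$ satisfy
\[
\diam Q+\osc_Qh\le\sigma,\qquad\mu(\max Q)\le\sigma,\qquad\mu(Q)\ge6\sigma .
\]
Then there are $y\in Q$, $0<r\le\diam Q$ and a set $A\subset Q$ of points before $y$ such that $\mu(A)\ge r\mu(Q)/(4\sigma)$ and
\[
r/2<\|y-x\|\le r,\qquad h(x)-h(y)\le r\qquad(x\in A).
\]
\end{lemma}

\begin{proof}
Put $y_0=\max Q$. Let $y_{i+1}$ be the last point $x\prec y_i$ with $h(x)-h(y_i)>\|y_i-x\|$, as long as there is one. This gives $y_0\succ\dots\succ y_p$. Set $r_i=\|y_i-y_{i+1}\|$ for $i<p$, and $r_p=\diam Q$. Then $\sum r_i\le\sigma$, and by \eqref{eq:atom} the points $y_i$ have total mass at most $3\sigma$.

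Let $I_i$ consist of the points strictly between $y_{i+1}$ and $y_i$, and $I_p$ of the points before $y_p$. On $I_i$ we have $h(x)-h(y_i)\le\|y_i-x\|\le r_i$. Split $I_i$ into the shells $r/2<\|y_i-x\|\le r$, with $r=2^{-l}r_i$, $l\ge0$. All these radii sum to at most $2\sigma$, and the shells carry mass at least $\mu(Q)/2$. So one shell is as required.
\end{proof}

\subsection{Free lists}

Functionals $f_1,\dots,f_s$ of norm $1$ form a \emph{$\kappa$-free list} if there are \emph{test vectors} $v_1,\dots,v_s$ with
\[
\|v_i\|\le1,\qquad f_i(v_i)\ge\kappa,\qquad|f_l(v_i)|\le\kappa/n^2\quad(l<i).
\]

\begin{lemma}[Free lists are short]\label{lem:free}
If $\kappa_0\le\kappa\le1$, a $\kappa$-free list has length at most $Cn\log^2n$.
\end{lemma}

\begin{proof}
As $Cn\log^2n<n^2$, we may truncate the list and assume $s\le n^2$. Put $\tau=\kappa/n^2$ and $G_i(v)=\tau^2|v|^2+\sum_{l\le i}f_l(v)^2$. Then $G_{i-1}(v_i)\le\tau^2(1+n^2)\le f_i(v_i)^2$, so
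\[
\frac{\det G_i}{\det G_{i-1}}=1+\max_{v\ne0}\frac{f_i(v)^2}{G_{i-1}(v)}\ge2 .
\]
The eigenvalues of $G_s$ are at most $2n^3$. Hence $2^s\le(2n^3/\tau^2)^n$.
\end{proof}

\section{Length of self-contracted curves}

\subsection{Three technical facts}

Let $S\subset X$ be a finite set of diameter at most $1$, let $\mu$ be a probability measure with support $S$, and let $\theta>0$. For a probability measure $\nu$ on $S$ put
\[
\Sigma_\nu=\eps^2\,\mathrm{Id}+\Cov_\nu,\qquad F(\nu)=D(\nu\|\mu)+\theta\log\det(\eps^{-2}\Sigma_\nu),
\]
where $\Cov_\nu$ is the covariance operator of $\nu$ on $(X,|\cdot|)$. For nonempty $Q\subset S$, let $F(Q)$ be the minimum of $F(\nu)$ over all $\nu$ supported in $Q$. Then
\begin{equation}\label{eq:F}
F(S)\le F(\mu)\lesssim\theta n,\qquad\mu(Q)\ge e^{-F(Q)} .
\end{equation}
The first lemma says that a minimizer cannot be made thin in many directions at a small cost in entropy.

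\begin{lemma}[Stable measure]\label{lem:stable}
Let $\nu$ attain $F(Q)$. There are $n'\le n$, vectors $z_x\in\R^{n'}$ $(x\in Q)$ with mean $0$ and covariance $\mathrm{Id}$ under $\nu$, a linear map $f\mapsto\hat f$ from $X^*$ to $\R^{n'}$, and a set $Q^*\subset Q$ with $\nu(Q^*)\ge0.99$, such that:
\begin{itemize}
\item[(a)] $F(Q')\le F(Q)+\log(1/\nu(Q'))$ for every nonempty $Q'\subset Q$;
\item[(b)] for every probability measure $\nu'$ on $Q$, the covariance of $z$ under $\nu'$ has at most $6D(\nu'\|\nu)/\theta$ eigenvalues below $1/3$;
\item[(c)] $|\hat f|\le\osc_Qf$, and for $x,x'\in Q^*$,
\[
|z_x|\le15\sqrt n,\qquad\big|f(x-x')-\langle\hat f,z_x-z_{x'}\rangle\big|\le90n\eps\|f\| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The measure $\nu$ charges every point of $Q$, because the entropy has derivative $-\infty$ towards an uncharged point. So for every $\nu'$ on $Q$, the derivative of $F$ at $\nu$ in the direction $\nu'-\nu$ vanishes.

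Let $\bar x,\bar x'$ be the means of $\nu,\nu'$, and let $\lambda_i$ be the eigenvalues of $\Sigma_\nu^{-1}\Sigma_{\nu'}$. The derivative of $\Sigma$ in this direction is $\Sigma_{\nu'}-\Sigma_\nu+(\bar x'-\bar x)^{\otimes2}$. Therefore
\[
\int\log\frac{d\nu}{d\mu}\,d(\nu'-\nu)\le-\theta\sum_i(\lambda_i-1).
\]
The left side equals $D(\nu'\|\mu)-D(\nu\|\mu)-D(\nu'\|\nu)$. Hence
\begin{equation}\label{eq:stab}
0\le F(\nu')-F(\nu)\le D(\nu'\|\nu)-\theta\sum_i(\lambda_i-1-\log\lambda_i).
\end{equation}
The terms of the last sum are nonnegative. Taking $\nu'=\nu(\cdot\,|\,Q')$ gives (a).

Let $E\cong\R^{n'}$ be spanned by the eigenvectors of $\Cov_\nu$ with eigenvalue at least $9\eps^2$, and let $\Pi$ be the orthogonal projection onto $E$. Identifying $X^*$ with $X$ by the scalar product, put
\[
z_x=\Cov_\nu^{-1/2}\Pi(x-\bar x),\qquad\hat f=\Cov_\nu^{1/2}\Pi f .
\]
Suppose that the covariance of $z$ under $\nu'$ has $l$ eigenvalues below $1/3$. Then $\Sigma_{\nu'}\le(\frac19+\frac13)\Cov_\nu\le\frac12\Sigma_\nu$ on an $l$-dimensional subspace of $E$. So $l$ of the $\lambda_i$ are at most $1/2$, and each contributes more than $1/6$ to the sum in \eqref{eq:stab}. This proves (b).

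Finally, $|\hat f|^2$ is at most the variance of $f$ under $\nu$, so $|\hat f|\le\osc_Qf$. Let $Q^*$ be the set where $|z_x|\le15\sqrt n$ and $|(\mathrm{Id}-\Pi)(x-\bar x)|\le45\eps\sqrt n$. Markov's inequality gives $\nu(Q^*)\ge1-2/225$, and (c) follows from $|f|\le\sqrt n\|f\|$.
\end{proof}

The next two lemmas use the notation of Lemma~\ref{lem:stable}. The first shows that a large part of a stable measure can have a short extent in only a few directions.

\begin{lemma}[Clustering of supporting directions]\label{lem:cluster}
Let $B\subset Q$ satisfy $\nu(B)\ge e^{-L}$, let $\bar z$ be the mean of $z$ under $\beta=\nu(\cdot\,|\,B)$, and let $R\ge1$. Let $\alpha_0$ be a probability measure on a finite set $A$, and let $u_a$ $(a\in A)$ be unit vectors with
\[
\langle u_a,z_b-\bar z\rangle\le R\qquad(a\in A,\ b\in B).
\]
Then there is $A'\subset A$ such that $\{u_a:a\in A'\}$ has diameter at most $1/2$ and
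\[
\log\frac1{\alpha_0(A')}\lesssim1+\frac{R^2+L}{\theta}.
\]
\end{lemma}

\begin{proof}
Put $\Phi(\xi)=\log\int e^{\langle\xi,z-\bar z\rangle}d\beta\ge0$ and $l_0=\max(1,\lceil12L/\theta\rceil)$. Let $l$ run over those of the numbers $l_0,2l_0,4l_0,\dots$ that are at most $n$; there are at most $T$ of them. Set
\[
s_l=\frac{\theta l}{12R},\qquad t=\frac{7200\,RT}{\theta}.
\]
Among probability measures $\alpha$ on $A$, choose one that maximizes
\[
t\sum_l\frac{\Phi(s_l\bar u)}{s_l}-D(\alpha\|\alpha_0),\qquad\text{where }\bar u=\int u\,d\alpha .
\]
We have $0\le\Phi(s_l\bar u)\le s_lR$. Comparison with $\alpha_0$ therefore gives $D(\alpha\|\alpha_0)\le tRT$.

The Hessian $H_l$ of $\Phi$ at $s_l\bar u$ is the covariance of $z$ under the probability measure $\beta_l$ proportional to $e^{s_l\langle\bar u,z\rangle}\beta$. Since
\[
D(\beta_l\|\nu)\le s_lR+L\le\theta l/6,
\]
Lemma~\ref{lem:stable}(b) shows that $H_l$ has at most $l$ eigenvalues below $1/3$.

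Let $\Gamma$ be the covariance of $u$ under $\alpha$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ (and $\lambda_i=0$ for $i>n'$). Replace $\alpha$ by $(1+\tau\langle\xi,u-\bar u\rangle)\alpha$, for small $\tau$. This moves $\bar u$ by $\tau\Gamma\xi$, and the second derivative of the entropy at $\tau=0$ is $\langle\Gamma\xi,\xi\rangle$. All the $H_l$ are positive semidefinite, so maximality gives
\[
ts_l\langle H_l\Gamma\xi,\Gamma\xi\rangle\le\langle\Gamma\xi,\xi\rangle\qquad\text{for all $l$ and $\xi$.}
\]
If $\lambda_{l+1}>0$, the span of the first $l+1$ eigenvectors of $\Gamma$ contains a unit vector $\zeta$ with $\langle H_l\zeta,\zeta\rangle\ge1/3$. Take $\xi$ in this span with $\Gamma\xi=\zeta$. We get $\lambda_{l+1}\le3/(ts_l)$. Consequently
\[
\sum_{i>l_0}\lambda_i\le\sum_ll\,\lambda_{l+1}\le\frac{36RT}{t\theta}=\frac1{200}.
\]

Let $A_1$ be the set of $a$ for which the component of $u_a-\bar u$ orthogonal to the first $l_0$ eigenvectors has norm at most $1/10$. Then $\alpha(A_1)\ge1/2$. From $D(\alpha\|\alpha_0)\ge\alpha(A_1)\log(1/\alpha_0(A_1))-\log2$ we obtain
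\[
\log(1/\alpha_0(A_1))\le2tRT+2 .
\]
Split $A_1$ into at most $C^{l_0}$ parts, on each of which the first $l_0$ coordinates of $u_a$ range over a set of diameter at most $1/4$. The part with the largest $\alpha_0$-measure is the required $A'$.
\end{proof}

\begin{lemma}[Flattening]\label{lem:flat}
Let $A,B\subset Q^*$ be nonempty and disjoint, with $\nu(B)\ge1/4$, and put $\beta=\nu(\cdot\,|\,B)$. Suppose that some function $r:B\to[0,1]$ satisfies
\begin{equation}\label{eq:equi}
\big|\,\|b-a\|-r(b)\big|\le\eps\qquad(a\in A,\ b\in B).
\end{equation}
Let $d\ge1$ and $\kappa_0\le\kappa\le\kappa_T$. For each $a\in A$, let $V_a\subset\R^{n'}$ be a subspace of dimension at most $d$, and put
\[
E_a=\{b\in B:\dist(\hat f_{ab},V_a)\le\kappa\}.
\]
Then there is $A'\subset A$ with $\log(\nu(A)/\nu(A'))\lesssim d+d^2/\theta$ such that
\[
\beta\{b\in E_a:\osc_{A'}f_{ab}>n^2\kappa\}\le3\omega\qquad(a\in A').
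\]
\end{lemma}

\begin{proof}
Let $g_{ab}$ be the orthogonal projection of $\hat f_{ab}$ onto $V_a$, so that $|g_{ab}|\le1$. We construct orthonormal vectors $w_1,w_2,\dots$ and sets $A=A_0\supset A_1\supset\dots$. At stage $s\ge0$, let $P_s$ be the orthogonal projection onto $\{w_1,\dots,w_s\}^\perp$, and put
\[
U_a=\{b\in E_a:|P_sg_{ab}|>n\kappa\}.
\]
We stop if the points $a$ with $\beta(U_a)<3\omega$ carry at least half of the mass of $A_s$.

\medskip
\textit{Step 1. One stage.} Suppose that we do not stop. Partition $B$ into at most $M=(n/\eps)^{s+1}$ cells, on each of which $r(b)$ and all the $\langle w_i,z_b\rangle$, $i\le s$, vary by at most $\eps$. Let $\bar z_b$ be the mean of $z$ on the cell of $b$. For a unit vector $u$,
\[
\int\langle u,z_b-\bar z_b\rangle^2d\beta\le\int\langle u,z_b\rangle^2d\beta\le4 .
\]
So, for each $a$, the projection of $z_b-\bar z_b$ onto $P_sV_a$ has norm at most $2\sqrt{d/\omega}$ outside a set of $\beta$-measure at most $\omega$. The cells of $\beta$-measure below $\omega/M$ have total measure at most $\omega$.

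If $\beta(U_a)\ge3\omega$, a part of $U_a$ of measure at least $\omega$ avoids both exceptional sets. By Fubini's theorem, a single $b$ lies in this part for a set of points $a\in A_s$ of mass at least $\omega\nu(A_s)/2$. For these $a$ put $u_a=P_sg_{ab}/|P_sg_{ab}|$.

Let $b'$ be in the cell of $b$. By \eqref{eq:sub} and \eqref{eq:equi}, $f_{ab}(b'-b)\le3\eps$. We pass from $f_{ab}$ to $\hat f_{ab}$ by Lemma~\ref{lem:stable}(c), then to $g_{ab}$, then to $P_sg_{ab}$. This gives
\[
\langle P_sg_{ab},z_{b'}-z_b\rangle\le3\eps+90n\eps+30\sqrt n\,\kappa+\sqrt n\,\eps\le n\kappa .
\]
Hence $\langle u_a,z_{b'}-\bar z_b\rangle\le1+2\sqrt{d/\omega}$. Apply Lemma~\ref{lem:cluster} to the cell of $b$, with $L=\log(4M/\omega)\lesssim s+1$. We obtain a set $A_{s+1}$ with
\[
\log\frac{\nu(A_s)}{\nu(A_{s+1})}\lesssim1+\frac{d+s}{\theta}.
\]
Let $w_{s+1}$ be any of the vectors $u_a$, $a\in A_{s+1}$. It is orthogonal to $w_1,\dots,w_s$, and $\langle u_a,w_{s+1}\rangle\ge7/8$ for all $a\in A_{s+1}$.

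\medskip
\textit{Step 2. The number of stages is $\lesssim d$.} For $a\in A_{s+1}$ consider the quadratic form $q_s(g)=(n\kappa)^2|g|^2+|P_sg|^2$ on $V_a$. We have $q_{s+1}(g)=q_s(g)-\langle g,w_{s+1}\rangle^2$. At the vector $g=g_{ab}$ of Step~1,
\[
q_s(g)\le2|P_sg|^2,\qquad\langle g,w_{s+1}\rangle^2\ge\tfrac{49}{64}|P_sg|^2 .
\]
Hence $\det q_{s+1}\le\frac23\det q_s$. These determinants lie between $(n\kappa)^{2d}$ and $2^d$, which proves the assertion.

\medskip
\textit{Step 3. Conclusion.} At the last stage $s$, keep the points with $\beta(U_a)<3\omega$. Split them into at most $(n/\eps)^s$ parts on which all the $\langle w_i,z_a\rangle$ vary by at most $\eps$, and let $A'$ be the heaviest part. Steps 1 and 2 give the bound on $\nu(A')$. For $a\in A'$ and $b\in E_a\setminus U_a$, Lemma~\ref{lem:stable}(c) yields
\[
\osc_{A'}f_{ab}\le90n\eps+30\sqrt n\,(\kappa+n\kappa)+\sqrt n\,\eps\le n^2\kappa .\qedhere
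\]
\end{proof}

\subsection{A single scale}

The following proposition contains the price $\sqrt n$ of one constraint.

\begin{proposition}[Concentration or many constraints]\label{prop:scale}
Let $S$ be a chain of diameter at most $1$, let $\mu$ be a probability measure with support $S$, and let $K\ge1$ be an integer. There is $Q\subset S$ with $\log(1/\mu(Q))\lesssim K\sqrt n$ for which one of the following holds.
\begin{itemize}
\item[(i)] $\diam Q\le1/8$.
\item[(ii)] There are $j\in\{1,\dots,T\}$ and $y_1,\dots,y_K\in S$, all after $Q$ and at distance at least $1/16$ from $Q$, such that for every $x\in Q$ the list $f_{xy_1},\dots,f_{xy_K}$ is $\kappa_j$-free, with test vectors in $\conv(S-S)$.
\end{itemize}
If $X$ satisfies \textup{(UC)}, one can have $\log(1/\mu(Q))\lesssim K$.
\end{proposition}

\begin{proof}
Take $\theta=K/\sqrt n$. We maintain a set $Q$ and lists $Y_1,\dots,Y_T$ of points that come after $Q$, at distance at least $1/16$ from it. For all $x\in Q$ and all $j$ we require:
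\begin{itemize}
\item[(P1)] $(f_{xy})_{y\in Y_j}$ is $\kappa_j$-free, with test vectors in $\conv(S-S)$;
\item[(P2)] $\osc_Qf_{xy}\le\kappa_j/n^2$ for $y\in Y_j$.
\end{itemize}
Initially $Q=S$ and the lists are empty. We describe one round, in which $\nu$, $z$ and $Q^*$ are given by Lemma~\ref{lem:stable} for the current $Q$.

\medskip
\textit{Step 1. Two almost equidistant parts.} If a closed ball of radius $1/16$ has $\nu$-measure at least $1/10$, we intersect $Q$ with it and stop with (i). Otherwise, cut $Q$ into three consecutive parts, the first and the last having mass between $0.3$ and $0.4$. Let $a$ be in the first part and $b$ in the last. The middle part lies in the closed ball of center $b$ and radius $\|b-a\|$, so
\begin{equation}\label{eq:far}
\|b-a\|>1/16 .
\end{equation}

Let $A_0$ and $B_0$ be the intersections of the first and last parts with $Q^*$. The function $a\mapsto\int_{B_0}\|b-a\|\,d\nu(b)$ takes values in $[0,1]$. So it varies by at most $\eps/100$ on some $A\subset A_0$ with $\nu(A)\ge\eps/400$. Let $a_-$ and $a_+$ be the first and last points of $A$. For $a\in A$ and $b\in B_0$ we have $\|b-a_+\|\le\|b-a\|\le\|b-a_-\|$. By Markov's inequality, the set
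\[
B=\{b\in B_0:\|b-a_-\|-\|b-a_+\|\le\eps\}
\]
has $\nu(B)\ge1/4$. Thus \eqref{eq:equi} holds with $r(b)=\|b-a_+\|$. Put $\beta=\nu(\cdot\,|\,B)$.

\medskip
\textit{Step 2. Choice of a precision.} Put $p_j=1-4j\omega>0$ for $0\le j\le T$. For $a\in A$, let $d_j(a)$ be the least dimension of a subspace $V\subset\R^{n'}$ with
\[
\beta\{b:\dist(\hat f_{ab},V)\le\kappa_j\}\ge p_j .
\]
Clearly $d_0(a)\le n$. By \eqref{eq:far} and Lemma~\ref{lem:stable}(c), $1/16<30\sqrt n\,|\hat f_{ab}|+90n\eps$. Hence $|\hat f_{ab}|>\kappa_T$, and $d_j(a)\ge1$ for all $j$. As $2^T>n$, there is $j\ge1$ with $d_{j-1}(a)\le2d_j(a)$. Losing a factor $nT$ in $\nu(A)$, we may assume that $j$ and $d=d_j(a)$ do not depend on $a\in A$.

\medskip
\textit{Step 3. Flattening.} Suppose that $d<K$. Apply Lemma~\ref{lem:flat} with $\kappa=\kappa_{j-1}$ and with subspaces that attain $d_{j-1}(a)$. We obtain $A'\subset A$ with
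\[
\log\frac{\nu(A)}{\nu(A')}\lesssim d+\frac{d^2}{\theta}\lesssim d\sqrt n .
\]
For each $a\in A'$ we also obtain $B_a\subset B$ with $\beta(B_a)\ge p_{j-1}-3\omega=p_j+\omega$ and
\[
\osc_{A'}f_{ab}\le n^2\kappa_{j-1}=\kappa_j/n^2\qquad(b\in B_a).
\]
If $d\ge K$, we simply put $A'=A$ and $B_a=B$.

\medskip
\textit{Step 4. New constraints.} We choose $d'=\min(d,K)$ points $y_1,\dots,y_{d'}\in B$, one at a time, shrinking $A'$ as we go. Suppose that $i<d'$ points have been chosen. For $a\in A'$, the span $V$ of $\hat f_{ay_1},\dots,\hat f_{ay_i}$ has dimension less than $d_j(a)$. So the points $b\in B_a$ with $\dist(\hat f_{ab},V)>\kappa_j$ have $\beta$-measure at least $\omega$. By Fubini's theorem, a single point $y_{i+1}$ has this property for a fraction at least $\omega$ of $A'$. We keep only that fraction.

For each remaining $a$, choose a unit vector $\xi\perp V$ with $\langle\hat f_{ay_{i+1}},\xi\rangle>\kappa_j$. Define $v\in X$ by $f(v)=\langle\hat f,\xi\rangle$ for all $f\in X^*$. By Lemma~\ref{lem:stable}(c), $v\in\conv(Q-Q)$. The functionals $f_{ay_1},\dots,f_{ay_i}$ vanish at $v$, and (P2) gives $|f_{ay}(v)|\le\kappa_j/n^2$ for $y\in Y_j$. Thus $v$ is a test vector for $f_{ay_{i+1}}$.

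Append $y_1,\dots,y_{d'}$ to $Y_j$ and replace $Q$ by what is left of $A'$. Then (P1) holds. If $Y_j$ now has at least $K$ points, we stop with (ii). Otherwise $d<K$, so Step~3 gives (P2), and we start a new round.

\medskip
\textit{Step 5. The total loss.} By Lemma~\ref{lem:stable}(a), a complete round increases $F(Q)$ by $\lesssim d'\sqrt n$, and stopping with (i) increases it by at most $\log10$. Each complete round has $d'\ge1$, and the numbers $d'$ sum to at most $(T+1)K$. So the process ends, and \eqref{eq:F} gives $\log(1/\mu(Q))\lesssim\theta n+K\sqrt n\lesssim K\sqrt n$.

\medskip
\textit{Step 6. The case \textup{(UC)}.} Apply the first paragraph of Step~1 to $\mu$ itself. Unless (i) holds at once, we get sets $A\prec B$ of mass at least $0.3$ that satisfy \eqref{eq:far}. Put $\kappa=\kappa_T$, and measure distances in $X^*$ by the seminorm $\osc_S$. Suppose that $y_1,\dots,y_i\in B$ have been chosen, with $i<K$, and let $V_a$ be the span of $f_{ay_1},\dots,f_{ay_i}$.

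Assume first that, for every remaining $a\in A$, at least half of the mass of $B$ has $\dist(f_{ab},V_a)>\kappa$. Then a single $y_{i+1}$ has this property for at least half of the remaining mass of $A$. We keep that half, and the Hahn--Banach theorem provides test vectors in $\conv(S-S)$. If this happens $K$ times, (ii) holds.

Otherwise, for some $a$, half of the mass of $B$ has $\dist(f_{ab},V_a)\le\kappa$. Cover the ball of radius $2$ of $V_a$ by $(C/\kappa)^K$ sets of diameter $\kappa$. We find $Q\subset B$ with $\log(1/\mu(Q))\lesssim K$ on which $f_{ab}$ varies by at most $3\kappa$ and $\|b-a\|$ by at most $\kappa$. Let $b,b'\in Q$, and let $r>1/16$ be the larger of $\|b-a\|$ and $\|b'-a\|$. Applying $f_{ab}$, we get
\[
\|(b-a)+(b'-a)\|\ge2r-4\kappa>(2-n^{-3})\,r .
\]
By (UC), $\|b-b'\|<r/8\le1/8$, so (i) holds.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{thm:main}
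Let $\dim X\le n$, let $0<\delta\le1/2$, and put $N=N_X(\delta)$. Every self-contracted curve $\gamma:I\to X$ satisfies
\[
\ell(\gamma)\le\exp\Big(C(\log n)^C\log(1/\delta)\,\big(n^{3/2}+n\log N\big)\Big)\diam\gamma(I).
\]
If $X$ satisfies \textup{(UC)}, then $n^{3/2}$ can be replaced by $n$.
\end{theorem}

\begin{proof}
It suffices to bound $\mu(Q_0)/\rho_0$, where $Q_0$ is a chain with at least two points, $\mu$ is its length measure and $\rho_0=\diam Q_0$. Put $m=\lceil\log_4(8/\delta)\rceil\le C\log(1/\delta)$.

We construct sets $Q_0\supset Q_1\supset\dots$, radii $\rho_i$, and nonempty lists of points $Y_i$, each with a label in $\{1,\dots,T\}$. They will have the following properties.
\begin{itemize}
\item[(I1)] $\diam Q_i\le\rho_i$, $\mu(x)\le8\rho_i$ for $x\in Q_i$, and $\rho_{i+1}\le\rho_i/4$.
\item[(I2)] The points of $Y_i$ come after $Q_{i+1}$, at distance at least $\rho_{i+1}/2$ from it.
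\item[(I3)] Fix a label $j$ and a residue class modulo $m$. Concatenate the lists $Y_l$, $l\le i$, that have label $j$ and index in this class. For every $x\in Q_{i+1}$, the corresponding functionals $f_{xy}$ form a $\kappa_j$-free list.
\end{itemize}
By (I3) and Lemma~\ref{lem:free}, each residue class contains at most $CTn\log^2n\le n^2$ points. In particular
\begin{equation}\label{eq:total}
\sum_l|Y_l|\lesssim mn ,
\end{equation}
so the construction must stop. Suppose that $Q_i$ has been constructed. Lists with negative index are empty.

\medskip
\textit{Step 1. Freezing old functionals.} Let $y\in Y_{i-m}$ and $x_0\in Q_i$. By (I1) and (I2),
\[
\diam Q_i\le2\cdot4^{1-m}\|y-x_0\|\le\delta\|y-x_0\| .
\]
By Definition~\ref{def:corner}, $Q_i$ splits into $N$ parts on each of which $x\mapsto f_{xy}$ varies by at most $\eps$. Doing this for every $y\in Y_{i-m}$, we find $Q'\subset Q_i$ with $\mu(Q')\ge N^{-|Y_{i-m}|}\mu(Q_i)$ on which all these maps vary by at most $\eps$. The later sets will be subsets of $Q'$. Since the same was done at the earlier stages, we have
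\begin{equation}\label{eq:frozen}
\|f_{xy}-f_{x'y}\|\le\eps\qquad(x,x'\in Q',\ y\in Y),
\end{equation}
where $Y$ is the union of $Y_{i-m},Y_{i-2m},\dots$.

\medskip
\textit{Step 2. A horizontal piece.} The function $h(x)=\eps^{-1}\sum_{y\in Y}\|y-x\|$ is nonincreasing on $Q'$, and $\osc_{Q'}h\le n^2\rho_i/\eps$. Put $\sigma=2n^2\rho_i/\eps$. If $\mu(Q')<6\sigma$, the construction stops.

Otherwise Lemma~\ref{lem:shell} provides a point $y_*$, a radius $r\le\rho_i$ and a set $A$ with
\[
\frac{\mu(A)}{r}\ge\frac{\eps}{8n^2}\,\frac{\mu(Q')}{\rho_i}.
\]
The set $S=A\cup\{y_*\}$ has diameter at most $2r$, and $\osc_Sh\le r$. Each summand of $h$ is monotone, so each function $\|y-\cdot\|$, $y\in Y$, varies by at most $\eps r$ on $S$. For $x,u,u'\in S$ and $y\in Y$, \eqref{eq:frozen} and \eqref{eq:sub} give
\[
f_{xy}(u-u')\le f_{uy}(u-u')+2\eps r\le\|y-u'\|-\|y-u\|+2\eps r\le3\eps r .
\]
Therefore
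\begin{equation}\label{eq:old}
|f_{xy}(v)|\le\tfrac32\eps\le\kappa_0/n^2\qquad\big(x\in S,\ y\in Y,\ v\in\tfrac1{2r}\conv(S-S)\big).
\end{equation}

\medskip
\textit{Step 3. New functionals.} Take $2r$ as the unit of length. Apply Proposition~\ref{prop:scale} with $K=1,2,4,\dots$, first to $A$ and then each time to the set just obtained, always with the normalized restriction of $\mu$. Continue until alternative (i) occurs. This must happen, since Lemma~\ref{lem:free} excludes (ii) for large $K$. Let $K$ be the last value used, let $Q_{i+1}$ be the final set, and put $\rho_{i+1}=r/4$.

If $K\ge2$, let $Y_i$ consist of the $K/2$ points given by the previous application, with the label given there. If $K=1$, let $Y_i=\{y_*\}$, with label $T$ and test vector $(y_*-x)/(2r)$.

Property (I1) follows from alternative (i) and from \eqref{eq:atom} with $y=y_*$. Property (I2) holds by construction. All new test vectors lie in $\frac1{2r}\conv(S-S)$, so (I3) follows from \eqref{eq:old}. Finally,
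\[
\log\frac{\mu(A)}{\mu(Q_{i+1})}\lesssim K\sqrt n\lesssim|Y_i|\sqrt n .
\]

\medskip
\textit{Step 4. Conclusion.} Put $\Lambda_i=\log(\mu(Q_i)/\rho_i)$. The three steps give
\[
\Lambda_i-\Lambda_{i+1}\le|Y_{i-m}|\log N+C(\log n)^C|Y_i|\sqrt n .
\]
At the stage where the construction stops, $\Lambda_i\le|Y_{i-m}|\log N+\log(12n^2/\eps)$. Summing and using \eqref{eq:total}, we obtain $\Lambda_0\lesssim mn(\sqrt n+\log N)$, as required. Under (UC), the factor $\sqrt n$ is absent from Step~3.
\end{proof}

\section{Optimality of the exponent}

We call a norm \emph{$(k,L)$-smooth} if it is the maximum of $k$ convex, positively homogeneous functions that are differentiable away from $0$, and whose differentials are $L$-Lipschitz from $\{1/2\le\|x\|\le3/2\}$ to $X^*$. Here $L\ge1$. Taking for $J(x)$ the differential of the first function that attains the maximum at $x$, we see that
\begin{equation}\label{eq:pieces}
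N_X\big(\eps/(2L)\big)\le k .
\end{equation}

\begin{theorem}\label{thm:lower}
For every $n\ge n_0$ there are a $(2,n^C)$-smooth norm on $\R^n$ and a piecewise constant self-contracted curve for this norm with
\[
\ell(\gamma)\ge\exp(cn^{3/2})\diam\gamma(I)>0 .
\]
The same holds for a norm whose unit ball is a polytope with at most $e^{\sqrt n}$ facets.
\end{theorem}

The construction has about $n$ levels, and each level multiplies the length by $e^{c\sqrt n}$. A level uses $e^{c\sqrt n}$ almost equidistant points. Under a suitable planar projection, each of them sees all the others on one parabola. The norming functionals at that point then span only two dimensions, and two extra coordinates suffice to hide all finer levels from them.

\begin{proof}
\textit{Step 1. The norm.} Let $m$ be the largest integer with $m+4m^2\le n$, and put $p=m^2$. By Hoeffding's inequality, two independent uniform vectors of $\{\pm m^{-1/2}\}^m$ satisfy $|\langle a,b\rangle|>1/10$ with probability at most $2e^{-m/200}$. So there are $\lfloor e^{m/500}\rfloor$ such vectors whose pairwise scalar products all lie in
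\[
\mathcal S=\tfrac1m\mathbb Z\cap\big[-\tfrac1{10},\tfrac1{10}\big].
\]
Among them choose disjoint ordered sets $\mathcal A_1,\dots,\mathcal A_p$, each of size $M=\lceil e^{m/1000}\rceil$. Give the $i$-th element $a$ of each set the weight $w_a=1+(M-i)/(10M)$. Thus $1\le w_a<1.1$, and the weights decrease by steps of $0.1/M$.

Write the points of $\R^n$ as $(u,U,(\alpha_j,\beta_j,\tau_j)_{j\le p})$, with $u\in\R^m$ and $U\in\R^{m\times m}$, followed by unused coordinates. For $a\in\mathcal A_j$ and $s\in\mathcal S$ define the linear functional
\[
\phi_{a,s}=\frac{w_a}{(1-s)^2}\Big[2s\big(\langle a,u\rangle-\alpha_j\big)-\big(\langle Ua,a\rangle-\beta_j\big)\Big].
\]
Let $\mathcal F$ consist of all the $\phi_{a,s}$, all the $\tau_j$, and all $n$ coordinate functionals multiplied by $\pm1/10$. Put $\|x\|=\max_{\phi\in\mathcal F}|\phi(x)|$. The unit ball has at most $2|\mathcal F|\le e^{\sqrt n}$ facets.

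\medskip
\textit{Step 2. The points.} An \emph{address} is a sequence $(a_1,k_1,\dots,a_p,k_p)$ with $a_j\in\mathcal A_j$ and $k_j\in\{1,\dots,M\}$. Addresses are ordered lexicographically. Given an address, let $q_j\in\R^n$ have
\[
u=a_j,\qquad U=a_j\otimes a_j,\qquad\alpha_i=\langle a_i,a_j\rangle,\quad\beta_i=\langle a_i,a_j\rangle^2\quad(i<j),
\]
and all other coordinates zero. Let $e_j$ be the basis vector of the coordinate $\tau_j$, and put $\rho_j=(100M)^{1-j}$. The point with this address is
\[
x=\sum_{j=1}^p\rho_j\Big(q_j+\frac{k_j}{4M}\,e_j\Big).
\]

Put $\psi_s(t)=(t-s)^2/(1-s)^2$. Then $\psi_s(1)=1$, and $0\le\psi_s\le1/20$ on $\mathcal S$. For $a\in\mathcal A_i$, a direct computation gives
\begin{equation}\label{eq:values}
\phi_{a,s}(q_j)=
\begin{cases}
w_a\big[\psi_s(0)-\psi_s(\langle a,a_j\rangle)\big],&i\ge j,\\[2pt]
w_a\big[\psi_s(\langle a_i,a_j\rangle)-\psi_s(\langle a,a_j\rangle)\big],&i<j .
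\end{cases}
\end{equation}
Hence $|\phi_{a,s}(q_j)|\le0.055$ unless $a=a_j$, and $\|q_j\|\le1.1$. Also $\phi_{a_i,s}(q_j)=0$ for $i<j$. Let $t_j(x)$ be the sum of the terms of $x$ with index greater than $j$. We conclude that
\begin{equation}\label{eq:tail}
\|t_j(x)\|\le0.015\,\rho_j/M,\qquad\phi_{a_j,s}(t_j(x))=0,\qquad\tau_j(t_j(x))=0 .
\end{equation}

\medskip
\textit{Step 3. The distances.} Let $x\prec x'$. We consider the first entry at which their addresses differ.

Suppose that this entry is $k_j<k_j'$. By \eqref{eq:tail},
\begin{equation}\label{eq:d1}
\|x'-x\|=\tau_j(x'-x)=\rho_j\,\frac{k_j'-k_j}{4M},
\end{equation}
and every other $\phi\in\mathcal F$ has $|\phi(x'-x)|\le\frac12\|x'-x\|$.

Suppose now that the entry is $a_j=a\prec a'=a_j'$, and put $s_0=\langle a,a'\rangle$. By \eqref{eq:values},
\[
\phi_{a,s}(q_j'-q_j)=w_a\big(1-\psi_s(s_0)\big),\qquad\phi_{a',s}(q_j'-q_j)=-w_{a'}\big(1-\psi_s(s_0)\big).
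\]
Here $\psi_{s_0}(s_0)=0$, while $\psi_s(s_0)\ge1/(2m^2)$ for $s\ne s_0$. All other elements of $\mathcal F$ are at most $\rho_j/4$ in absolute value on the $j$-th term of $x'-x$. The two tails change each value by at most $0.03\rho_j/M$. This is less than half of $\rho_j(w_a-w_{a'})$, and it is negligible compared with $\rho_j/m^2$. So the norm is attained by $\phi_{a,s_0}$, and \eqref{eq:tail} gives
\begin{equation}\label{eq:d2}
\|x'-x\|=\rho_jw_a+\phi_{a,s_0}(t_j(x')).
\end{equation}

Fix $x'$. The values \eqref{eq:d1} and \eqref{eq:d2} depend only on the position of the first differing entry and on its value in the address of $x$. They decrease when this value increases; for \eqref{eq:d2} this follows from \eqref{eq:tail} and the gaps between the weights. They also decrease when the position moves to the right, because \eqref{eq:d2} lies in $[0.9\rho_j,1.2\rho_j]$, \eqref{eq:d1} lies in $[\rho_j/(4M),\rho_j/4]$, and $1.2\rho_{j+1}<\rho_j/(4M)$. Thus the points form a chain.

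This chain has $M^{2p}$ points, mutual distances at least $\rho_p/(4M)$, and diameter at most $1.2$. The ratio of its length to its diameter is therefore at least
\[
(M/100)^p\ge\exp(cm^3)\ge\exp(c'n^{3/2}).
\]
This proves the assertion about polytopes.

\medskip
\textit{Step 4. Rounding the ball.} In this step $|\cdot|$ is the standard Euclidean norm, with closed unit ball $\mathbb B$. Let $v$ be any of the vectors $\pm(x'-x)/\|x'-x\|$. Step~3 shows that at most one $\phi\in\mathcal F$ has $\phi(v)>1-1/(4m^2)$.

Put $P=\{x:\phi(x)\le1\text{ for all }\phi\in\mathcal F\}$. Every $\phi\in\mathcal F$ has $|\phi|\le2$, so $\frac12\mathbb B\subset P\subset10\sqrt n\,\mathbb B$. With $\varrho=1/(16m^2)$, define the convex bodies
\[
P_0=\{x:x+\varrho\mathbb B\subset P\},\qquad P_1=P_0+\varrho\mathbb B .
\]
Then $\frac12\mathbb B\subset P_1\subset P$. If $\phi$ is the exceptional functional for $v$, then $v-\varrho\phi/|\phi|\in P_0$. If there is none, then $v\in P_0$. In both cases $v\in P_1$. So the norm with unit ball $P_1\cap(-P_1)$ gives the same distances between our points.

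This norm is $\max(g(x),g(-x))$, where $g$ is the gauge of $P_1$. At $x\in\partial P_1$ the outer unit normal is $\mathbf n(x)=(x-\pi(x))/\varrho$, where $\pi$ is the nearest point map of $P_0$. Hence $\mathbf n$ is $\varrho^{-1}$-Lipschitz. On $\partial P_1$ we have $\nabla g(x)=\mathbf n(x)/\langle\mathbf n(x),x\rangle$, with denominator at least $1/2$. As $\nabla g$ is homogeneous of degree zero and $\frac12\mathbb B\subset P_1\subset10\sqrt n\,\mathbb B$, the norm is $(2,n^C)$-smooth.
\end{proof}

\section{Applications}

Let $\mathcal L(X)$ denote the supremum of $\ell(\gamma)/\diam\gamma(I)$ over all bounded, nonconstant self-contracted curves in $X$.

\subsection{Piecewise smooth norms}

\begin{corollary}[The optimal exponent]\label{cor:sharp}
Let $n\ge n_0$, $2\le k\le e^{\sqrt n}$ and $n^C\le L\le n^{\log n}$. As $X$ ranges over the $n$-dimensional spaces with a $(k,L)$-smooth norm,
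\[
\exp\big(cn^{3/2}\big)\le\sup_X\mathcal L(X)\le\exp\big(Cn^{3/2}\log^Cn\big).
\]
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main} and \eqref{eq:pieces}. The lower bound is Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Classical norms}

\begin{corollary}[Explicit bounds]
Let $\dim X=n\ge n_0$.
\begin{itemize}
\item[(i)] If $X$ is a subspace of $L_p$ with $1<p<\infty$, then $\log\mathcal L(X)\le C_p\,n\log^Cn$.
\item[(ii)] If $X$ is the space of $k\times k$ matrices with the operator norm, so that $n=k^2$, then $\log\mathcal L(X)\le Cn^{3/2}\log^Cn$.
\item[(iii)] For every $X$, $\log\mathcal L(X)\le Cn^2\log^Cn$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Near the unit sphere, the norming map of $L_p$ is H\"older continuous, with exponent and constant depending only on $p$. So $N_X(\delta)=1$ for some $\delta$ with $\log(1/\delta)\le C_p\log^2n$. By uniform convexity, (UC) holds once $n$ is large in terms of $p$. For smaller $n$, apply Theorem~\ref{thm:main} with a larger bound for the dimension.

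(ii) Every matrix is normed by a functional $A\mapsto\langle Au,v\rangle$ with unit vectors $u,v\in\R^k$. Hence $N_X(1/2)\le(C/\eps)^{2k}$.

(iii) Covering the whole dual unit ball gives $N_X(1/2)\le(C/\eps)^n$.
\end{proof}

Two questions are left open. The first is whether the exponent $3/2$ remains valid with no restriction on the corners, for instance in $\ell_1^n$. The second is whether the lower bound can be attained with one smooth piece instead of two.

\begin{thebibliography}{99}

\bibitem{APS} Y. Abbasi-Yadkori, D. P\'al, C. Szepesv\'ari, \emph{Improved algorithms for linear stochastic bandits}, Advances in Neural Information Processing Systems 24 (2011).

\bibitem{CDMMS} J. Conroy, M. Daneshvaramoli, C. Musco, C. Musco, J. Spalding-Jamieson, \emph{Balanced Voronoi partitions, self-approaching sequences, and applications to efficiently navigable graphs}, arXiv:2611.32667.

\bibitem{DDDL} A. Daniilidis, G. David, E. Durand-Cartagena, A. Lemenant, \emph{Rectifiability of self-contracted curves in the Euclidean space and applications}, J. Geom. Anal. 25 (2015), 1211--1239.

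\bibitem{DLS} A. Daniilidis, O. Ley, S. Sabourau, \emph{Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions}, J. Math. Pures Appl. 94 (2010), 183--199.

\bibitem{El} R. Eldan, \emph{Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation}, Probab. Theory Related Fields 176 (2020), 737--755.

\bibitem{GBR} C. Gupta, S. Balakrishnan, A. Ramdas, \emph{Path length bounds for gradient descent and flow}, J. Mach. Learn. Res. 22 (2021), no.~68, 1--63.

\bibitem{LOZ} N. Lebedeva, S. Ohta, V. Zolotov, \emph{Self-contracted curves in spaces with weak lower curvature bound}, arXiv:1902.01594.

\bibitem{Le} A. Lemenant, \emph{Rectifiability of non Euclidean planar self-contracted curves}, Confluentes Math. 8 (2016), 23--38.

\bibitem{Lo} S. Lovett, \emph{Communication is bounded by root of rank}, arXiv:1306.1877.

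\bibitem{MP} P. Manselli, C. Pucci, \emph{Maximum length of steepest descent curves for quasi-convex functions}, Geom. Dedicata 38 (1991), 211--227.

\bibitem{NW} N. Nisan, A. Wigderson, \emph{On rank vs.\ communication complexity}, Combinatorica 15 (1995), 557--565.

\bibitem{ST} E. Stepanov, Y. Teplitskaya, \emph{Self-contracted curves have finite length}, J. London Math. Soc. 96 (2017), 455--481.

\bibitem{Z} V. Zolotov, \emph{Sets with small angles in self-contracted curves}, arXiv:1804.00234.

\end{thebibliography}

\end{document}
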